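# A short proof of the existence of entropy solutions to macroscopic IPM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Faraco and Gebhard proved that the macroscopic incompressible porous media equation has a local entropy solution starting from any unstable analytic graph interface. We give a short, self-contained proof of their full theorem. We write the motion of the level sets as a conservation law and measure them in a norm that decreases with time. A single estimate on the size of the kernel then makes the ordinary Picard iteration converge.

## 1. The theorem and what is new

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\Omega=\mathbb T\times\mathbb R$, $I=[-1,1]$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Macroscopic IPM with initial interface $\gamma_0$ is the problem

$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho v+\rho^2e_2)=0,\qquad \operatorname{div}v=0,\qquad v=-\nabla p-\rho e_2,\\
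\rho(0,x)=\rho_0(x):=\operatorname{sgn}(x_2-\gamma_0(x_1)).
\end{gathered}\tag{1}
$$

A *solution* is a pair $\rho\in L^\infty((0,T)\times\Omega)$, $v\in L^\infty(0,T;L^2(\Omega))$ satisfying (1) against test functions in $C_c^\infty([0,T)\times\Omega)$. Darcy's law is understood as $\operatorname{curl}(v+\rho e_2)=0$.

**Theorem** (Castro–Faraco–Gebhard [3, Theorem 3.2]). *Let $\gamma_0:\mathbb T\to\mathbb R$ be real analytic. For some $T>0$, problem (1) has a solution with the following properties.*

*(i) $\rho$ and $v$ are continuous on $([0,T)\times\Omega)\setminus\{(0,x_1,\gamma_0(x_1)):x_1\in\mathbb T\}$.*

*(ii) There is $C_0=C_0(\gamma_0)$ such that for $0<t<T$ the function $\rho(t,\cdot)$ is Lipschitz with $\|\nabla\rho(t,\cdot)\|_\infty\le C_0/t$, and*
$$|v(t,x)-v(t,x')|\le C_0t^{-1}|x-x'|\,\big|\log|x-x'|\big|\qquad\text{for }|x-x'|\le\tfrac12 .$$

*(iii) There is a function $\gamma(t,x_1,h)$ in $C^1([0,T);C^1(\mathbb T\times I))$, real analytic in $x_1$, that describes $\rho$ for $t>0$ as follows. We have $\rho=1$ for $x_2\ge\gamma(t,x_1,1)$, $\rho=-1$ for $x_2\le\gamma(t,x_1,-1)$, and $|\rho|<1$ in between. For $|h|<1$ the level set $\{\rho(t,\cdot)=h\}$ is the graph of $\gamma(t,\cdot,h)$. Moreover, for a real analytic $s_0:\mathbb T\to\mathbb R$,*
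$$\gamma(t,x_1,h)=\gamma_0(x_1)+t\,(2h+s_0(x_1))+o(t)\quad\text{in }C^1(\mathbb T\times I)\text{ as }t\to0.\tag{2}$$

*(iv) For every locally Lipschitz $\eta:\mathbb R\to\mathbb R$, with $Q(\rho)=\int_0^\rho2s\,\eta'(s)\,ds$,*
$$\partial_t\eta(\rho)+\operatorname{div}\big(\eta(\rho)v+Q(\rho)e_2\big)=0$$
*holds weakly with initial datum $\eta(\rho_0)$. In particular, $\rho$ is an entropy solution.*

### Previous work

Equation (1) comes from Otto's relaxation of the unstable Muskat problem [11]. For a flat interface the entropy solution is the Burgers rarefaction wave, which Székelyhidi [12] connected with convex integration. Subsolutions for curved interfaces were constructed in [2, 6], and recently with a viscosity jump in [8]. Those constructions prescribe the density profile and do not give entropy solutions of (1).

The only earlier proof of the theorem that I know is the original one [3, §§4–6 and Appendix A], which occupies about twenty journal pages. It computes the initial normal velocity $s_0$ and writes the level sets as $\gamma_0+t(2h+s_0)$ plus $t^{1+\alpha}$ times a remainder. The remainder solves an integral equation with the singular prefactor $t^{-1-\alpha}$, which is treated by a specially adapted Nirenberg–Nishida theorem. Checking its hypotheses takes complex bounds for the kernel and two of its derivatives, a ten-term difference estimate, and a separate cancellation estimate for the inhomogeneous term.

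### What is new

The contribution of this paper is a proof that needs none of those steps. It rests on three observations.

1. **The level sets obey a conservation law** $\partial_t\gamma=2h+\partial_{x_1}\Psi$. The flux $\Psi$ is the integral of a *bounded* kernel and contains no derivative of $\gamma$.
2. **The degeneracy at $t=0$ can be put into the norm.** We give $\partial_h$ the weight $1/t$. By the chain rule, $\partial_h\Psi$ contains the factor $\partial_h\gamma=O(t)$, which cancels the weight. The norm decreases with $t$, so it passes under time integrals. No expansion in $t$ is needed, and (2) is read off at the end.
3. **The flux depends holomorphically on the unknown.** Its Lipschitz estimate therefore follows from its boundedness, by Cauchy's inequality.

From [3] I keep the use of level sets analytic in $x_1$, and Lemmas 1 and 2 are versions of the elementary bounds in [3, §5.3]. The conservation form is a many-layer analogue of the arctangent form of the Muskat equation (see [4]). Dividing the transversal derivative by a fixed layer thickness also occurs in work on vortex layers [5]. The iteration on shrinking domains is that of Nirenberg and Nishida [9, 10]; see [1] for a version with weak singularities. The proof of (iv) uses the idea of the kinetic formulation [7]. No result from these papers is assumed below.

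## 2. The level-set equation

Put
$$k(z,a)=\frac1{4\pi}\,\frac{\sin z}{\cosh a-\cos z},\qquad A(z,a)=\int_0^ak(z,b)\,db .$$
Then $k=\partial_1G$, where $G(x)=\frac1{4\pi}\log(\cosh x_2-\cos x_1)$ is the fundamental solution of the Laplacian on $\Omega$. Thus $\Delta k=\partial_1\delta_0$.

Let $|x|$ denote the distance from $x$ to $0$ in $\Omega$. The denominator of $k$ is comparable to $|x|^2$ near $0$ and to $e^{|x_2|}$ elsewhere. Hence
$$|k(x)|+|x|\,|\nabla k(x)|\le C|x|^{-1}e^{-|x_2|/2}\qquad(x\in\Omega\setminus\{0\}),\tag{3}$$
and in particular $k\in L^1(\Omega)$.

Given a continuous real function $\gamma$ on $[0,T)\times\mathbb T\times I$, define
$$\rho(t,x)=\frac12\int_I\operatorname{sgn}\big(x_2-\gamma(t,x_1,h)\big)\,dh,\qquad\psi=-k*\rho,\qquad v=\nabla^\perp\psi .\tag{4}$$
In distributions, $\operatorname{div}v=0$ and $\operatorname{curl}v=\Delta\psi=-\partial_1\rho$. So incompressibility and Darcy's law hold automatically.

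Since $k(z,\cdot)$ is even, $\frac12\int_{\mathbb R}k(z,b)\operatorname{sgn}(a-b)\,db=A(z,a)$. Fubini's theorem gives
$$\psi(t,x)=-\int_I\int_{-\pi}^{\pi}A\big(z,\,x_2-\gamma(t,x_1-z,h')\big)\,dz\,dh'.\tag{5}$$

We want the graph of $\gamma(t,\cdot,h)$ to move with velocity $v+2he_2$. Writing $y$ for the horizontal variable, this means
$$\partial_t\gamma(t,y,h)=2h+\partial_y\big[\psi(t,y,\gamma(t,y,h))\big],\qquad\gamma(0,y,h)=\gamma_0(y).\tag{6}$$
For a function $w(y,h)$, set $g=\gamma_0+2th+w$ and
$$\Psi_t(w)(y,h)=-\int_I\int_{-\pi}^{\pi}A(z,a)\,dz\,dh',\qquad a=g(y,h)-g(y-z,h').\tag{7}$$
By (5), the integrated form of (6) for $\gamma=\gamma_0+2th+w(t)$ is
$$w(t)=\int_0^t\partial_y\Psi_s(w(s))\,ds.\tag{8}$$
We solve (8) in Sections 3 and 4, and check in Section 5 that (4) has all the stated properties.

## 3. The estimate

Let $S_r=\{y\in\mathbb C:|\operatorname{Im}y|<r\}$, and put
$$L=1+\max_{\mathbb T}|\gamma_0'|,\qquad\varepsilon=\frac1{5(L+3)}\le\frac1{20}.$$
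Fix $\sigma\in(0,1]$ so small that $\gamma_0$ is holomorphic on $S_{2\sigma}$, with $|\gamma_0'|\le L$ and $|\operatorname{Im}\gamma_0'|\le\varepsilon$ there. Constants $C$ depend only on $L$.

For $0<r\le2\sigma$, let $X_r$ be the space of functions $w:S_r\times I\to\mathbb C$ that are holomorphic and $2\pi$-periodic in $y$, with $w,\partial_yw,\partial_hw$ bounded and continuous. By Cauchy's formula, $\partial_hw$ is also holomorphic in $y$, and $\partial_h\partial_yw=\partial_y\partial_hw$. For $t>0$ put
$$\|w\|_{r,t}=\sup_{S_r\times I}\max\big\{|w|,\ |\partial_yw|,\ t^{-1}|\partial_hw|\big\}.$$
The definition and Cauchy's inequality give
$$\|w\|_{r,t}\le\|w\|_{r,s}\quad(0<s\le t),\qquad\|\partial_yw\|_{r,t}\le d^{-1}\|w\|_{r+d,t}\quad(d>0).\tag{9}$$

**Lemma 1.** *Let $z$ be real with $0<|z|\le\pi$, and write $R=|z+i\operatorname{Re}a|$. On the set*
$$V_z=\{a\in\mathbb C:\ |\operatorname{Im}a|<\min(1,R/2)\}$$
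*the functions $k(z,\cdot)$ and $A(z,\cdot)$ are holomorphic, with $|k(z,a)|\le C|z|/R^2$ and $|A(z,a)|\le C$.*

*Proof.* We have $\cosh a-\cos z=2\sin\zeta_+\sin\zeta_-$, where $\zeta_\pm=(z\pm ia)/2$. On $V_z$,
$$|\zeta_\pm|\ge R/4,\qquad|\operatorname{Re}\zeta_\pm|\le(\pi+1)/2<\pi .$$
Since $|\sin\zeta|^2=\sin^2(\operatorname{Re}\zeta)+\sinh^2(\operatorname{Im}\zeta)$, it follows that $|\sin\zeta_\pm|\ge R/C$. This proves the claims for $k$.

The set $V_z$ is the region between two graphs, so it is simply connected and the primitive $A(z,\cdot)$ is holomorphic on it. Integrating from $0$ to $\operatorname{Re}a$ and then vertically gives
$$|A(z,a)|\le C\int_0^\infty\frac{|z|\,db}{z^2+b^2}+\frac{C|z|}{R^2}\cdot\frac R2\le C.\qquad\blacksquare$$

The same path of integration shows that $A$ is jointly continuous in $(z,a)$ for $z\ne0$, $a\in V_z$.

**Lemma 2.** *Let $0\le t\le1$, and let $w\in X_r$ satisfy $|\partial_yw|\le\varepsilon$ and $|\partial_hw|\le\varepsilon t$. Then the number $a$ in (7) lies in $V_z$ for $z\neq0$. For all $(y,h)\in S_r\times I$ and $0<\delta\le\pi$,*
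$$\sqrt t\int_I\int_{|z|<\delta}|k(z,a)|\,dz\,dh'\le C\sqrt\delta .\tag{10}$$

*Proof.* Put $\ell=|z|+t|h-h'|$, so that $\ell\le\pi+2$. Then
$$a=\gamma_0(y)-\gamma_0(y-z)+2t(h-h')+e,\qquad|e|\le\varepsilon\ell .$$
Taking real parts gives $2t|h-h'|\le|\operatorname{Re}a|+L|z|+\varepsilon\ell$. Adding $2|z|$ to both sides, we obtain
$$\ell\le(2-\varepsilon)\ell\le(L+3)R .$$
Taking imaginary parts gives $|\operatorname{Im}a|\le2\varepsilon\ell<\min(1,R/2)$. So $a\in V_z$, and Lemma 1 yields $|k(z,a)|\le C/R\le C/\ell$.

Since $\ell\ge(t|z||h-h'|)^{1/2}$, we conclude that $\sqrt t\,|k(z,a)|\le C|z|^{-1/2}|h-h'|^{-1/2}$. Integration gives (10). $\blacksquare$

**Proposition 3.** *There is $M=M(L)\ge1$ such that, for $0<r\le2\sigma$, $0<t\le1$ and $w,\tilde w\in X_r$, the following hold.*

*(a) If $\|w\|_{r,t}\le\varepsilon$, then $\Psi_t(w)\in X_r$ and $\|\Psi_t(w)\|_{r,t}\le M/\sqrt t$.*

*(b) If $\|w\|_{r,t}\le\varepsilon/2$ and $\|\tilde w\|_{r,t}\le\varepsilon/2$, then*
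$$\|\Psi_t(w)-\Psi_t(\tilde w)\|_{r,t}\le\frac{2M}{\varepsilon\sqrt t}\,\|w-\tilde w\|_{r,t}.$$

*Proof.* (a) Let $t$ and $w$ be as in Lemma 2; we allow $t=0$ for later use. Let $\Psi^\delta_t(w)$ be the integral (7) restricted to $\delta\le|z|\le\pi$. It has no singularity, so it is holomorphic in $y$ and can be differentiated under the integral sign. By Lemma 1 and the chain rule, the integrand satisfies
$$|A(z,a)|\le C,\qquad|\partial_y[A(z,a)]|\le2(L+1)|k(z,a)|,\qquad|\partial_h[A(z,a)]|\le3t\,|k(z,a)|.$$
For $0<\delta'<\delta\le\pi$, the difference $E=\Psi_t^{\delta'}(w)-\Psi_t^\delta(w)$ therefore satisfies, by (10),
$$|E|\le C\delta,\qquad\sqrt t\,|\partial_yE|\le C\sqrt\delta,\qquad|\partial_hE|\le C\sqrt{t\delta}.\tag{11}$$
For $t>0$ it follows that $\Psi_t^{\delta'}(w)\to\Psi_t(w)$ uniformly as $\delta'\to0$, together with both first derivatives. Since $\Psi_t^\pi=0$, taking $\delta=\pi$ in (11) proves (a).

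(b) Assume $\theta=\|w-\tilde w\|_{r,t}>0$, and put $w_\zeta=\tilde w+\zeta(w-\tilde w)$. Then $\|w_\zeta\|_{r,t}\le\varepsilon$ on
$$U=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,[0,1])<\varepsilon/(2\theta)\}.$$
Fix $(y,h)$ and an operator $P\in\{\mathrm{Id},\,\partial_y,\,t^{-1}\partial_h\}$. Let $F(\zeta)=P\Psi_t(w_\zeta)(y,h)$. By (11), $F$ is the uniform limit on $U$ of the holomorphic functions $\zeta\mapsto P\Psi^\delta_t(w_\zeta)(y,h)$, so it is holomorphic. By (a), $|F|\le M/\sqrt t$. Cauchy's inequality gives $|F'|\le2M\theta/(\varepsilon\sqrt t)$ on $[0,1]$, and hence the same bound for $|F(1)-F(0)|$. $\blacksquare$

## 4. Picard iteration

Put $\lambda=64M/\varepsilon$ and $T=(\sigma/\lambda)^2$.

**Proposition 4.** *Equation (6) has a bounded real solution $\gamma\in C^1([0,T);C^1(\mathbb T\times I))$, real analytic in $y$. It satisfies (2) with a real analytic $s_0$, and*
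$$\partial_h\gamma\ge t,\qquad|\partial_y\gamma|\le L+1.\tag{12}$$

*Proof.* **Domains.** For $n=0,1,\dots,\infty$ (with $2^{-\infty}=0$) let
$$d_n(t,r)=\sigma(1+2^{-n})-r-\lambda\sqrt t,$$
$$D_n=\{(t,y,h)\in[0,\infty)\times\mathbb C\times I:\ d_n(t,|\operatorname{Im}y|)>0\}.$$
These sets decrease with $n$, they contain $[0,T)\times\mathbb R\times I$, and $t<1$ on them.

Call $w$ *regular* on $D_n$ if $w$ and $\partial_hw$ are jointly continuous there, including at $t=0$, and $w$ is holomorphic and periodic in $y$ and real for real $y$. Then $w(t)\in X_r$ whenever $d_n(t,r)>0$. Regularity is preserved by $\int_0^t$ and, by Cauchy's formula, by $\partial_y$. We also have:

> **(R)** If $w$ is regular on $D_n$, with $|\partial_yw|\le\varepsilon$ and $|\partial_hw|\le\varepsilon t$, then $\Psi_t(w(t))$ is regular on $D_n$.

Indeed, the truncations $\Psi_t^\delta(w(t))$ are regular. By (11), they and their $h$-derivatives converge uniformly on all of $D_n$.

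**Iteration.** Set
$$w_0=0,\qquad w_{n+1}(t)=\int_0^t\partial_y\Psi_s(w_n(s))\,ds,\qquad m_n=\frac{\varepsilon\sigma}{8\cdot4^{n}}.$$
We prove by induction that, whenever $t,r>0$ and $d_n(t,r)>0$,
$$\|w_n(t)\|_{r,t}\le\frac\varepsilon2(1-2^{-n}),\tag{A$_n$}$$
$$\|w_{n+1}(t)-w_n(t)\|_{r,t}\le\frac{m_n}{d_n(t,r)}.\tag{B$_n$}$$
All iterates vanish at $t=0$. If $w_n$ is regular on $D_n$ and satisfies (A$_n$), then (R) shows that $w_{n+1}$ is defined and regular on $D_n$. So the iteration is well defined along the induction. By the first inequality in (9), we may use
$$\Big\|\int_0^tf(s)\,ds\Big\|_{r,t}\le\int_0^t\|f(s)\|_{r,s}\,ds .$$

*The case $n=0$.* (A$_0$) is trivial. Proposition 3(a), (9) and $\lambda\sqrt t<2\sigma$ give (B$_0$):
$$\|w_1(t)\|_{r,t}\le\int_0^t\frac{M\,ds}{(2\sigma-r)\sqrt s}\le\frac{4M\sigma}{\lambda\,d_0(t,r)}\le\frac{m_0}{d_0(t,r)}.$$

*Proof of (A$_{n+1}$).* If $d_{n+1}(t,r)>0$, then $d_n(t,r)>\sigma2^{-n-1}$. So (B$_n$) gives
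$$\|w_{n+1}(t)-w_n(t)\|_{r,t}\le\varepsilon2^{-n-2}.\tag{13}$$
Together with (A$_n$), this proves (A$_{n+1}$).

*Proof of (B$_{n+1}$).* Let $d_{n+1}(t,r)>0$ and $0<s\le t$. Put $d=d_{n+1}(s,r)$ and $r'=r+d/2$. Then $d_n(s,r')\ge d_{n+1}(s,r')=d/2>0$, so (A$_n$), (A$_{n+1}$) and (B$_n$) apply at $(s,r')$. Using (9), Proposition 3(b) and (B$_n$) in turn,
$$\big\|\partial_y\big[\Psi_s(w_{n+1}(s))-\Psi_s(w_n(s))\big]\big\|_{r,s}\le\frac2d\cdot\frac{2M}{\varepsilon\sqrt s}\cdot\frac{2m_n}d=\frac{\lambda\, m_{n+1}}{2\sqrt s\,d^2}=\frac{\partial}{\partial s}\,\frac{m_{n+1}}{d_{n+1}(s,r)}.$$
Integrating over $0<s<t$ proves (B$_{n+1}$).

**The limit.** By (13), $w_n$ and $\partial_hw_n$ converge uniformly on $D_\infty$. The limit $w$ is regular and $w(0)=0$. For $t,r>0$ with $d_\infty(t,r)>0$,
$$\|w(t)\|_{r,t}\le\varepsilon/2,\qquad\|w(t)-w_n(t)\|_{r,t}\le\varepsilon2^{-n-1}.$$
Proposition 3(b) gives $|\partial_y\Psi_s(w(s))-\partial_y\Psi_s(w_n(s))|\le M2^{-n}/\sqrt s$. We may therefore pass to the limit in the iteration, and $w$ solves (8).

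By (R), $\partial_tw=\partial_y\Psi_t(w(t))$ is regular on $D_\infty$. In particular it is continuous from $[0,T)$ to $C^1(\mathbb T\times I)$. Thus $\gamma=\gamma_0+2th+w$ has the stated regularity and solves (6). Boundedness and (12) follow from $\|w(t)\|_{r,t}\le\varepsilon/2$.

Finally, $s_0:=\partial_tw(0)=\partial_y\Psi_0(0)$ is real analytic, and by (7) it does not depend on $h$. So (2) is the first-order Taylor expansion of $\gamma$ at $t=0$. $\blacksquare$

## 5. Proof of the theorem

Take $\gamma$ from Proposition 4 and define $\rho,\psi,v$ by (4). Then $|\rho|\le1$ and $\rho(0,\cdot)=\rho_0$.

**The density.** For $t>0$, $\gamma$ is strictly increasing in $h$. So (4) gives $\rho=h$ on the graph of $\gamma(t,\cdot,h)$, $\rho=1$ above the top graph, and $\rho=-1$ below the bottom graph. This proves (iii).

At every $(t,x)$ off the initial interface, the equation $x_2=\gamma(t,x_1,h)$ holds for at most one $h$. Dominated convergence in (4) shows that $\rho$ is continuous at such points.

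Let $t>0$ and suppose that $h=\rho(t,x)>h'=\rho(t,x')$. Then $x_2\ge\gamma(t,x_1,h)$ and $x_2'\le\gamma(t,x_1',h')$. By (12),
$$t(h-h')\le\gamma(t,x_1,h)-\gamma(t,x_1,h')\le x_2-x_2'+(L+1)|x_1-x_1'|.$$
Hence $\rho(t,\cdot)$ is Lipschitz with constant $(L+2)/t$. This proves (i) and (ii) for $\rho$.

**The velocity.** Since $k$ is odd in $x_1$, we have $\psi=-k*(\rho-\operatorname{sgn}x_2)$. The identity $\Delta k=\partial_1\delta_0$ gives $|\xi|\,|\hat k(\xi)|\le1$. By Plancherel's theorem,
$$\|v(t)\|_{L^2}\le\|\rho(t)-\operatorname{sgn}x_2\|_{L^2}.$$
The right side is bounded in $t$ because $\gamma$ is bounded. Thus $v\in L^\infty(0,T;L^2)$.

For $t>0$ we have
$$v(t,x)=-\int_\Omega k(x')\,\nabla^\perp\rho(t,x-x')\,dx'.\tag{14}$$
For $0<|e|\le\frac12$, splitting the integral at $|x|=2|e|$ and using (3) gives
$$\int_\Omega|k(x+e)-k(x)|\,dx\le2\int_{|x|<3|e|}|k|+|e|\int_{|x|>|e|}|\nabla k|\le C|e|\,\big|\log|e|\big|.$$
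Together with (14) and $|\nabla\rho|\le C/t$, this proves (ii) for $v$.

By the implicit function theorem, $\rho$ is $C^1$ in $(t,x)$ for $t>0$ away from the two surfaces $x_2=\gamma(t,x_1,\pm1)$. Their time slices have measure zero. Dominated convergence in (14) therefore shows that $v$ is jointly continuous for $t>0$.

Now let $x$ lie off the initial interface. Then $\rho$ is constant near $(0,x)$, so $\psi(t,\cdot)$ is harmonic in a fixed disc about $x$ for all small $t\ge0$. Also, $\psi$ is jointly continuous up to $t=0$, by (5) and the boundedness of $A$. The interior gradient estimate for harmonic functions, applied to $\psi(t,\cdot)-\psi(0,\cdot)$, shows that $v$ is continuous at $(0,x)$. This completes (i).

**The equation and the entropy balances.** Fix $h\in(-1,1)$ and $\varphi\in C_c^\infty([0,T)\times\Omega)$. Let
$$H_t=\{x:\rho(t,x)>h\}=\{x:x_2>\gamma(t,x_1,h)\}.$$
For $t>0$ we have $\psi(t,\cdot)\in C^1$, so (6) says that
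$$\partial_t\gamma=(v+2he_2)\cdot(-\partial_y\gamma,1)\qquad\text{on }\partial H_t .$$
The field $v+2he_2$ is continuous and divergence free, so the divergence theorem applies to it, by mollification. Therefore
$$
\begin{aligned}
\frac d{dt}\int_{H_t}\varphi\,dx&=\int_{H_t}\partial_t\varphi\,dx-\int_{\mathbb T}\varphi(t,y,\gamma)\,\partial_t\gamma\,dy\\
&=\int_{H_t}\big(\partial_t\varphi+(v+2he_2)\cdot\nabla\varphi\big)\,dx .
\end{aligned}
$$
The function $t\mapsto\int_{H_t}\varphi\,dx$ is $C^1$ on $[0,T)$. Integrating in time gives
$$\int_0^T\!\!\int_\Omega\mathbf 1_{\{\rho>h\}}\big(\partial_t\varphi+(v+2he_2)\cdot\nabla\varphi\big)\,dx\,dt+\int_\Omega\mathbf 1_{\{\rho_0>h\}}\,\varphi(0,\cdot)\,dx=0 .$$
Multiply by $\eta'(h)$ and integrate over $h\in I$, using
$$\int_I\eta'(h)\mathbf 1_{\{\rho>h\}}\,dh=\eta(\rho)-\eta(-1),\qquad\int_I2h\,\eta'(h)\mathbf 1_{\{\rho>h\}}\,dh=Q(\rho)-Q(-1).$$
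The constants $\eta(-1)$ and $Q(-1)$ contribute nothing, because $\operatorname{div}v=0$. We obtain
$$\int_0^T\!\!\int_\Omega\Big(\eta(\rho)\,\partial_t\varphi+\big(\eta(\rho)v+Q(\rho)e_2\big)\cdot\nabla\varphi\Big)\,dx\,dt+\int_\Omega\eta(\rho_0)\,\varphi(0,\cdot)\,dx=0,$$
which is (iv).

The choice $\eta(\rho)=\rho$ gives $Q(\rho)=\rho^2$, and hence the first equation of (1) with its initial datum. The other two equations were checked in Section 2. The theorem is proved. $\blacksquare$

**Remark.** Differentiating $\Psi_0(0)$ under the integral sign gives
$$s_0(y)=-2\int_{-\pi}^{\pi}k\big(z,\gamma_0(y)-\gamma_0(y-z)\big)\,\big(\gamma_0'(y)-\gamma_0'(y-z)\big)\,dz,$$
where the integrand is bounded. This is the initial normal velocity that appears in [3].
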